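\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fv}{\mathfrak{v}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\title[Exponential distortion via triangular matrices]
{Exponentially distorted length functions via triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Length function, exponential distortion, linear complex Lie group,
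nilpotent radical, exponential radical, triangular matrix}
\subjclass[2020]{20F65, 22E30, Secondary 15A16}

\begin{document}

\begin{abstract}
We give a short proof of Aristov's theorem on the existence and the asymptotic
decomposition of a maximal length function exponentially distorted on a
subgroup of a connected linear complex Lie group. Besides textbook Lie theory,
it uses the triangle inequality and an elementary bound for exponentials of
triangular matrices. Banach PI-algebras and Cartan subalgebras are not needed,
and the decomposition is obtained for an arbitrary linear complement to the
Lie algebra of the subgroup.
\end{abstract}

\maketitle

The purpose of this note is to simplify the proof of a theorem of Aristov
\cite[Theorem~2.3]{Ar22}. Let $G$ be a connected linear complex Lie group and
let $N'$ be a normal integral subgroup that contains the exponential radical
and is contained in the nilpotent radical. The theorem says that among the
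length functions on $G$ that grow at most logarithmically along $N'$ there is a
largest one, up to equivalence, and it expresses this function in coordinates
as a sum of three terms. It is the main technical tool in Aristov's description
of completions of algebras of analytic functionals \cite{Ar24}.

The only earlier proof known to us is the original one. It has two main
components. The behaviour of a representation on $N'$ is deduced from a
characterization of the Banach PI-algebras that arise as completions of an
enveloping algebra \cite{ArPI}. The behaviour of a length function in the
directions transversal to $N'$ is controlled by placing these directions inside
a Cartan subalgebra and adapting the arguments of \cite[\S\,4]{Ar19}, which in
turn adapt those of Cornulier \cite[Lemma~5.2]{Co08}.

Our proof takes the two assertions in the opposite order. In \cite{Ar22} every
length function exponentially distorted on $N'$ is first estimated in
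coordinates. We begin instead by showing, without coordinates, that all of them
are dominated by
\[
\ell'(g)=\log\|\pi(g)\|+\log\|\pi(g)^{-1}\|
+(\text{word length of $gN'$ in $G/N'$}),
\]
where $\pi$ is a faithful representation. This is a one-line application of the
triangle inequality. After that only the single function $\ell'$ has to be
computed, and this is a question about triangular matrices. One inequality,
Lemma~\ref{scale}, supplies the upper bounds both along $N'$ and transversally
to it. So both components of the original proof can be dropped, and the
transversal subspace may be chosen arbitrarily. No result of
\cite{Ar19,ArPI,Ar22,Co08} is used in the proof.

Several ingredients are borrowed. The function $\ell'$ is Aristov's
\cite[(2.2)]{Ar22}. Lifting a shortest word from a quotient and estimating the
remainder is a device found in the proof of \cite[Lemma~5.2]{Co08}, and our last
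step, the splitting of $\ell'$ into summands, is the argument behind
\cite[Lemma~4.5]{Ar19}. Conjugation of a triangular matrix by
$\diag(t,\ldots,t^m)$ is a classical trick \cite[Lemma~5.6.10]{HJ}, and for one
factor Lemma~\ref{scale} is a crude form of a known bound for the matrix
exponential \cite{VL}. Lemma~\ref{unip} is well known (cf.\
\cite[Lemme~II.1]{Gu73}); we prove it for completeness. What we add is the
direct proof of maximality (Proposition~\ref{max}) and the estimate on an
arbitrary complement (Lemma~\ref{transv}).

There are two sections. In \S\,\ref{sec:max} we fix terminology, prove the
matrix estimates and show that $\ell'$ is maximal. The theorem itself
(Theorem~\ref{main}) is stated and proved in \S\,\ref{sec:dec}.

\section{A maximal exponentially distorted length function}
\label{sec:max}

Throughout, Lie groups and Lie algebras are complex and finite-dimensional, and
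representations are holomorphic and finite-dimensional. Lie algebras are
denoted by the corresponding Gothic letters, and $d\pi$ is the differential of a
homomorphism~$\pi$. A group is \emph{linear} if it has a faithful
representation. An \emph{integral subgroup} is one generated by the exponentials
of a Lie subalgebra.

\subsection*{The two radicals}
Let $G$ be a connected linear Lie group. Its \emph{nilpotent radical} $N$
consists of the elements that act trivially in every irreducible representation.
Its \emph{exponential radical} $E$ is the smallest closed normal Lie subgroup for
which $\fg/\fe$ is a direct sum of a nilpotent and a semisimple Lie algebra.
These are the definitions used in \cite{Ar22}.

Besides Lie's theorem on solvable algebras, we need three textbook facts.

\begin{enumerate}
\item[(F1)] One can write $G=B\rtimes L$, where $B$ is simply connected and
solvable and $L$ is linearly complex reductive, that is, the complexification of
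a compact group \cite[Theorem~16.3.7]{HN}. All representations of $L$ are
completely reducible \cite[Theorem~15.2.10]{HN}.
\item[(F2)] The exponential map of a simply connected nilpotent Lie group is
biholomorphic, and the integral subgroups of such a group are closed and simply
connected \cite[Theorem~1.127 and Corollary~1.134]{Kn}.
\item[(F3)] By the theorems of Ado and Engel
\cite[Chapter~I, \S\S\,7.3, 4.2]{Bo1}, a nilpotent Lie algebra embeds in an
algebra of strictly upper triangular matrices. In view of (F2), the embedding
integrates to a faithful representation of the simply connected group.
\end{enumerate}

We fix an arbitrary decomposition $G=B\rtimes L$ as in (F1).

\begin{lm}\label{triang}
Let $N'$ be an integral subgroup of $G$ contained in $N$. Then $N'\subset B$,
and there is a faithful representation $\pi\colon G\to\GL_m(\CC)$ such that
$d\pi(\fb)$ is upper triangular and $d\pi(\fn')$ is strictly upper triangular.
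The subgroup $N'$ is closed, simply connected and nilpotent.
\end{lm}
\begin{proof}
Take any faithful representation $\pi$. The composition of $G\to L$ with
$\pi|_L$ is completely reducible and has kernel $B$, so $N\subset B$. By Lie's
theorem, $d\pi(\fb)$ is upper triangular in a suitable basis. Since $N$ acts
trivially on the composition factors of $\pi$, the matrices in $d\pi(\fn')$ are
nilpotent and hence have zero diagonal. Thus $\pi$ maps $N'$ isomorphically onto
an integral subgroup of the unitriangular group. The last assertion now follows
from (F2) and the equality $N'=\pi^{-1}(\pi(N'))$.
\end{proof}

\subsection*{Length functions}
For non-negative functions on the same set, $f_1\lesssim f_2$ means that
$f_1\le Cf_2+D$ with some constants $C,D>0$; we then say that $f_2$
\emph{dominates} $f_1$. Mutual domination is called \emph{equivalence} and is
denoted by $f_1\simeq f_2$. It implies $\log(1+f_1)\simeq\log(1+f_2)$.

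A \emph{length function} on a connected Lie group $H$ is a locally bounded
function $\ell\colon H\to[0,\infty)$ with $\ell(gh)\le\ell(g)+\ell(h)$. It is
\emph{symmetric} if $\ell(1)=0$ and $\ell(g^{-1})=\ell(g)$, and it
\emph{separates points} if $\ell(g)>0$ for $g\ne1$. A relatively compact
neighbourhood $U$ of the identity defines the \emph{word length function}
$\ell_U(g)=\min\{n\ge0: g\in U^n\}$. For any length function $\ell$ we have
$\ell(g)\le\ell_U(g)\sup_U\ell$ when $g\ne 1$. Hence
\begin{equation}\label{word}
\ell\lesssim\ell_U .
\end{equation}
In particular, a change of $U$ replaces $\ell_U$ by an equivalent function.

\begin{df}[\cite{Ar22}]
Let $H$ be a closed connected subgroup of $G$ and $\ell_H$ a word length
function of the group $H$. A length function $\ell$ on $G$ is
\emph{exponentially distorted} on $H$ if $\ell|_H\lesssim\log(1+\ell_H)$, and
\emph{strictly} so if $\ell|_H\simeq\log(1+\ell_H)$.
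\end{df}

\subsection*{Triangular matrices}
We use the submultiplicative norm $\|X\|=\max_i\sum_j|X_{ij}|$ on $m\times m$
matrices. For an upper triangular $X$ put $r(X)=\max_i|X_{ii}|$. Each
representation $\rho$ in $\CC^m$ gives a symmetric length function
\[
\lambda_\rho(g)=\log\|\rho(g)\|+\log\|\rho(g)^{-1}\| .
\]

\begin{lm}\label{scale}
If $X_1,\ldots,X_n$ are upper triangular $m\times m$ matrices, then
\[
\log\|e^{X_1}\cdots e^{X_n}\|\le
(m-1)\log\Bigl(1+\sum_k\|X_k\|\Bigr)+\sum_k r(X_k)+1 .
\]
The same bound holds for the inverse of this product.
\end{lm}
\begin{proof}
Put $t=1+\sum_k\|X_k\|$, $T=\diag(t,t^2,\ldots,t^m)$ and $Y_k=TX_kT^{-1}$.
Conjugation by $T$ multiplies the $(i,j)$ entry by $t^{i-j}$, so
$\|Y_k\|\le r(X_k)+\|X_k\|/t$. Therefore
\[
\|e^{X_1}\cdots e^{X_n}\|=\|T^{-1}e^{Y_1}\cdots e^{Y_n}T\|
\le t^{m-1}\exp\Bigl(\sum_k r(X_k)+1\Bigr).
\]
For the inverse, apply this to $-X_n,\ldots,-X_1$.
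\end{proof}

\begin{lm}\label{unip}
Let $H$ be a simply connected nilpotent Lie group, $\ell_H$ a word length
function on $H$ and $|\cdot|$ a norm on $\fh$. If $\rho\colon H\to\GL_m(\CC)$ is
a faithful representation and $d\rho(\fh)$ is strictly upper triangular, then
\[
\lambda_\rho(\exp\eta)\simeq\log(1+\ell_H(\exp\eta))\simeq\log(1+|\eta|)
\quad\text{on $\fh$.}
\]
\end{lm}
\begin{proof}
We may assume that $|\eta|=\|d\rho(\eta)\|$ and that $\ell_H=\ell_U$ with
$U=\{\exp\eta:|\eta|\le1\}$. By Lemma~\ref{scale},
$\lambda_\rho\le2(m-1)\log(1+n)+2$ on $U^n$. So the second function dominates
the first. Since $\exp\eta=(\exp(\eta/n))^n$, we have
$\ell_H(\exp\eta)\le|\eta|+1$. So the third dominates the second. Finally, the
matrix $u=\rho(\exp\eta)$ is unitriangular, whence $\|u\|=1+\|u-1\|$,
$\|u^{-1}\|\ge1$ and $d\rho(\eta)=\log u=-\sum_{j=1}^{m-1}(1-u)^j/j$. Thus
\begin{equation}\label{lower}
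1+|\eta|\le\sum_{j=0}^{m-1}\|u-1\|^j\le\|u\|^{m-1}
\le e^{(m-1)\lambda_\rho(\exp\eta)},
\end{equation}
and the first function dominates the third.
\end{proof}

\subsection*{Maximality}
The exponential radical plays no role in the next statement.

\begin{pr}\label{max}
Let $N'$ be a normal integral subgroup of $G$ contained in $N$, and let $\pi$ be
as in Lemma~\ref{triang}. Denote by $\sigma\colon G\to G/N'$ the quotient map and
by $\bar\ell$ a symmetric word length function on $G/N'$. Put
\[
\ell'=\lambda_\pi+\bar\ell\circ\sigma .
\]

\emph{(A)} The symmetric length function $\ell'$ is strictly exponentially
distorted on $N'$ and separates points.

\emph{(B)} It dominates every length function $\ell$ on $G$ that is
exponentially distorted on~$N'$.
\end{pr}
\begin{proof}
(A) On $N'$ we have $\ell'=\lambda_\pi$, so the distortion is strictly
exponential by Lemma~\ref{unip}. If $\ell'(g)=0$, then $g\in N'$ and
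$\lambda_\pi(g)=0$, and \eqref{lower} gives $g=1$.

(B) We may assume that $\bar\ell=\ell_{\sigma(U)}$, where $U$ is a compact
symmetric neighbourhood of the identity in $G$. For each $g\in G$ choose
$w\in U^{\bar\ell(\sigma(g))}$ with $\sigma(w)=\sigma(g)$. By \eqref{word}, both
$\ell(w)$ and $\lambda_\pi(w)$ are dominated, as functions of $g$, by
$\bar\ell(\sigma(g))$. The element $gw^{-1}$ lies in $N'$, where
$\ell\lesssim\lambda_\pi$ by Part~(A). Hence
\[
\ell(g)\le\ell(gw^{-1})+\ell(w)
\lesssim\lambda_\pi(g)+\lambda_\pi(w)+\ell(w)\lesssim\ell'(g).\qedhere
\]
\end{proof}

\section{The decomposition theorem}
\label{sec:dec}

From now on $N'$ is a normal integral subgroup with $E\subset N'\subset N$. Put
$Q=B/N'$, let $\tau\colon B\to Q$ be the quotient map, and let $\fv$ be
\emph{any} linear subspace such that $\fb=\fn'\oplus\fv$. The following
proposition provides the coordinates in which the theorem is stated (cf.\
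\cite[Theorem~3.14]{Ar19} and \cite[Theorem~2.2]{Ar22}).

\begin{pr}\label{coord}
\emph{(A)} The group $Q$ is simply connected and nilpotent, and the map
$bl\mapsto(\tau(b),l)$ induces an isomorphism $G/N'\cong Q\times L$.

\emph{(B)} The map $(\eta,\xi,l)\mapsto\exp(\eta)\exp(\xi)\,l$ is a
biholomorphism of $\fn'\times\fv\times L$ onto~$G$.
\end{pr}
\begin{proof}
(A) The group $Q$ is simply connected because $B$ is simply connected and $N'$
is connected. The image of $\fb$ in $\fg/\fe$ is a solvable ideal, so it lies in
the nilpotent summand. Hence there is $c$ such that
$(\ad\fg)^c\,\fb\subset\fe\subset\fn'$. It follows that $\fq=\fb/\fn'$ is
nilpotent and that $\fl$ acts nilpotently on $\fq$. This action is also
completely reducible, by (F1) and the connectedness of $L$, so it is zero.
Therefore $L$ acts trivially on $Q$, and $bl\mapsto(\tau(b),l)$ is a surjective
homomorphism with kernel~$N'$.

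(B) Let $b\in B$. The condition $b\exp(-\xi)\in N'$ means that
$\exp(d\tau(\xi))=\tau(b)$. Since $d\tau\colon\fv\to\fq$ is a linear
isomorphism, (F2) shows that exactly one $\xi\in\fv$ satisfies it. Then, by (F2)
again, $b\exp(-\xi)=\exp\eta$ for exactly one $\eta\in\fn'$. Both $\xi$ and
$\eta$ are holomorphic in $b$.
\end{proof}

In \cite{Ar22}, $\fv$ is a complement to $\fn'\cap\fh$ in a Cartan subalgebra
$\fh$ of $\fb$. This is a special case of our choice. Indeed, $\fh$ and the last
term of the lower central series together span $\fb$
\cite[Chapter~VII, \S\,2, no.~1, Corollary~3]{Bo2}, and this term lies in $\fn'$
because $\fq$ is nilpotent.

Choose a norm $|\cdot|$ on $\fn'$ and word length functions $\ell_1$ on $Q$ and
$\ell_2$ on $L$. For $g=\exp(\eta)\exp(\xi)\,l$ as in Proposition~\ref{coord},
set
\begin{equation}\label{phi}
\varphi(g)=\log(1+|\eta|)+\ell_1(\tau(\exp\xi))+\ell_2(l).
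\end{equation}
With $\fv$ inside a Cartan subalgebra, the next statement is
\cite[Theorem~2.3]{Ar22}.

\begin{thm}\label{main}
Suppose that $G$ is a connected linear complex Lie group and that $N'$ is a
normal integral subgroup with $E\subset N'\subset N$. Define $\varphi$ by
\eqref{phi}, using an arbitrary linear complement $\fv$ to $\fn'$ in $\fb$.

\emph{(A)} If a length function $\ell$ on $G$ is exponentially distorted on
$N'$, then $\ell\lesssim\varphi$.

\emph{(B)} Some symmetric length function on $G$ is equivalent to $\varphi$, is
strictly exponentially distorted on $N'$ and separates points.
\end{thm}

One more estimate is required. As before, $\pi$ is the representation from
Lemma~\ref{triang}.

\begin{lm}\label{transv}
We have $\lambda_\pi(\exp\xi)\lesssim\ell_1(\tau(\exp\xi))$ on $\fv$.
\end{lm}
\begin{proof}
Lemma~\ref{scale} with $n=1$ gives
\[
\lambda_\pi(\exp\xi)\lesssim\log(1+\|d\pi(\xi)\|)+r(d\pi(\xi)).
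\]
Identify $\fv$ with $\fq$ by means of $d\tau$. Then $\|d\pi(\xi)\|$ becomes a
norm on $\fq$. By (F3), Lemma~\ref{unip} applies to $Q$, so the first term is
equivalent to $\log(1+\ell_1(\tau(\exp\xi)))$, which is at most
$\ell_1(\tau(\exp\xi))$.

Each diagonal entry of $d\pi$ is a Lie algebra homomorphism $\fb\to\CC$ that
vanishes on $\fn'$. As $Q$ is simply connected, there are Lie group homomorphisms
$f_i\colon Q\to(\CC,+)$ with $f_i(\tau(\exp\xi))=d\pi(\xi)_{ii}$. So the second
term is the value of $\max_i|f_i|$ at $\tau(\exp\xi)$. This maximum is a length
function on $Q$, and $\ell_1$ dominates it by~\eqref{word}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{max}, both assertions follow once we show that
$\ell'\simeq\varphi$. For $g=\exp(\eta)\exp(\xi)\,l$ put
$\psi(g)=\ell_1(\tau(\exp\xi))+\ell_2(l)$. On a direct product,
$\ell_{U_1\times U_2}=\max\{\ell_{U_1},\ell_{U_2}\}$. So Part~(A) of
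Proposition~\ref{coord} yields $\bar\ell\circ\sigma\simeq\psi$. Since
$\lambda_\pi$ is a symmetric length function,
\[
|\lambda_\pi(g)-\lambda_\pi(\exp\eta)|
\le\lambda_\pi(\exp\xi)+\lambda_\pi(l)\lesssim\psi(g),
\]
where the last step uses Lemma~\ref{transv} and \eqref{word} for the group $L$.
Consequently,
\[
\ell'(g)\simeq\lambda_\pi(g)+\psi(g)\simeq\lambda_\pi(\exp\eta)+\psi(g)
\simeq\varphi(g),
\]
the final equivalence being Lemma~\ref{unip} for $N'$.
\end{proof}

\begin{exm}
Let $\fg$ have a basis $e_1,e_2,e_3,e_4$ whose non-zero brackets are
$[e_1,e_2]=e_3$ and $[e_1,e_4]=e_4$. Let $G=B$ be the simply connected group and
$N'=E=\exp(\CC e_4)$, so that $Q$ is the Heisenberg group. The span $\fv$ of
$e_1$, $e_2$ and $e_3+e_4$ lies in no Cartan subalgebra, because
$(\ad e_1)^k(e_3+e_4)=e_4$ for all $k\ge1$. Theorem~\ref{main} applies
nevertheless. Together with the usual formula for the word length on the
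Heisenberg group, it gives
\[
\ell'\bigl(\exp(te_4)\exp(s_1e_1+s_2e_2+s_3(e_3+e_4))\bigr)
\simeq\log(1+|t|)+|s_1|+|s_2|+|s_3|^{1/2}.
\]
\end{exm}

Two remarks conclude the note.

\begin{rem}
A word length function of $G$ is exponentially distorted on $E$
\cite[Theorem~6.5]{Co08}. By \eqref{word} and Theorem~\ref{main} with $N'=E$, it
is therefore equivalent to $\varphi$. So the decomposition of word length in
\cite[Theorem~4.1]{Ar19} also holds for every linear complement to $\fe$
in~$\fb$.
\end{rem}

\begin{rem}
In the proof of \cite[Proposition~1.16]{Ar22}, the lower bound on $N'$ is
derived from an inequality $|\eta|\le\|f\|\,\|\pi(\exp\eta)\|$, in which the
functional $f$ depends on $\eta$. In general $\|f\|$ cannot be bounded uniformly.
For instance, let $G$ be the group of invertible upper triangular $3\times3$
matrices, with its standard representation, and let
$u=1+t(E_{12}+E_{23})\in N$, where $E_{ij}$ are the matrix units. Then
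$\|u\|=1+|t|$, while $\log u=t(E_{12}+E_{23})-\frac12t^2E_{13}$. The polynomial
bound \eqref{lower} is uniform, and it is all that the theorem requires.
\end{rem}

\end{document}
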